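# Site-Resolved Quantum Circuits from Global Photon-Assisted Tunneling in a Biased Bose Gas

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that a spatially uniform modulation of the tunneling rate suffices to program a tilted Bose–Hubbard chain site by site. Starting from the unit-filled Mott insulator on $L$ sites, this one bounded, nonnegative control executes any depth-$D$ nearest-neighbor circuit with conserved atom number and bounded occupations in time $O((LD)^{1+\epsilon})$, for every $\epsilon>0$. A fixed number of sites at each end serve as workspace. The proof uses neither a rotating-wave approximation nor an occupation cutoff, and it bounds the error of the full many-body state. In particular, the doublon-hole antiferromagnet can be prepared with fidelity tending to one in time $O(L^{1+\epsilon})$. We show that every pulse needs time $\Omega(L)$ for this task, so the exponent is optimal.

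---

Periodic driving is one of the most versatile ways to steer an isolated many-body system [1]. A drive applied to the whole sample is easy to supply, but it does not distinguish one site from another. It is therefore natural to ask how much control such a drive can give, and at what cost in time.

Tilted optical lattices are a clean setting for this question. Ma *et al.* [2] modulated the depth of a tilted Mott insulator and resolved tunneling resonances that depend on the site occupations. They swept through one resonance to cross the paramagnet–antiferromagnet transition of Refs. [3,4], reaching about 80% conversion, and suggested that locally controlled tunneling could serve for quantum computing. Occupation-dependent tunneling has since become a tool for engineering translation-invariant Hamiltonians [5]. For the sweep, Kibble–Zurek scaling [6] implies that a linear ramp needs a time of order $L^2$ to order $L$ sites. Shaped or inhomogeneous ramps and alternating pulses do better in effective spin models [7], but those analyses do not control leakage in the underlying boson chain.

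A separate line of work seeks universal computation from global controls [8,9]. For bosons in superlattices, Hu *et al.* [10] proved universality with several independent controls and left the compilation cost open. For fermions, Calliari *et al.* [11] gave efficient sequences using five controls and a locally prepared control atom. Werner [12] used one global field for Ising spins, together with static site-dependent programming, growing couplings, and a time bound above the eighth power of the gate count.

In this work we show that the single control of Ref. [2] is enough. It needs no superlattice, internal states, tunable interactions or local preparation, and the time is nearly linear in the size of the circuit. Following Refs. [8,9], we use a movable pointer and create it at the boundary. The new ingredient is a pointer that is simply a surplus of identical bosons, addressed through its interaction-shifted resonances.

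The basic tool already appears in a double well with interaction $U$ and bias $E$. Call the hop $|a,b\rangle\to|a+1,b-1\rangle$ the *transition* $(a,b)$. It has amplitude $g_{ab}=\sqrt{(a+1)b}$ and costs energy

$$\omega_k=kU-E,\qquad k=a-b+1 .$$

We call $k$ its *channel*. Let $A_{ab}=|a+1,b-1\rangle\langle a,b|$, and let $B_k=\sum g_{ab}A_{ab}$, summed over channel $k$. The transitions of one channel have different atom numbers, so they are independent two-level systems, and

$$[[B_k,B_k^\dagger],A_{ab}]=2g_{ab}^2A_{ab}.\tag{1}$$

Within a channel, $g_{ab}^2=b(b+k)$ is strictly increasing in $b$. At bounded occupation, a Lagrange polynomial in the map $X\mapsto[[B_k,B_k^\dagger],X]$ therefore extracts any single $A_{ab}$ from $B_k$. We call this the *Rabi filter*. It fails in a chain when resonant bonds overlap, and the pointer is designed to prevent that.

***Global Modulation of a Tilted Chain***—Consider the open chain ($\hbar=1$)

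$$H(t)=\frac U2\sum_{i=1}^L n_i(n_i-1)+E\sum_{i=1}^L i\,n_i-J(t)\sum_{i=1}^{L-1}\big(\hat a_i^\dagger\hat a_{i+1}+\text{h.c.}\big),$$

with $0\le J(t)\le J_{\max}$. We assume $U\ne0$ and $2E/U\notin\mathbb Z$, so that the $|\omega_k|$ are distinct and nonzero.

Bond $i$ joins sites $i$ and $i+1$. From now on $A_{ab}$ and $B_k$ are summed over all bonds, and a superscript $(i)$ selects the term on bond $i$. In the frame rotating with the on-site terms, the propagator obeys exactly

$$\partial_t\,\mathcal U=J(t)\,w(t)\,\mathcal U,\qquad w(t)=i\sum_k\big(e^{i\omega_kt}B_k+\text{h.c.}\big).\tag{2}$$

This frame differs from the laboratory by known on-site phases, which do not affect occupation measurements.

Fix an integer $M\ge2$ and put $P=24M+36$. A *gate* is a unitary on the two-site states $|x,y\rangle$ with $x,y\le M$ that conserves $x+y$. A *layer* is a product of gates on disjoint bonds. Write $|\mathrm{MI}\rangle=|1,1,\dots,1\rangle$.

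**Theorem 1.** *For every $\epsilon>0$ there is a constant $C$, depending only on $U,E,J_{\max},M,\epsilon$, with the following property. Let $L\ge2P+2$ and $0<\eta<1$, and let $\mathcal C$ be a circuit of $D\ge1$ layers on sites $P+1,\dots,L-P$. Then there is a smooth pulse $0\le J(t)\le J_{\max}$ of duration*

$$T\le C\,LD\,(LD/\eta)^{\epsilon}$$

*such that $\|\,\mathcal U(T)|\mathrm{MI}\rangle-\mathcal C|\mathrm{MI}\rangle\|\le\eta$.*

The case $M=2$ already gives universal quantum computation. Encode a qubit in the states $|1,1\rangle$ and $|2,0\rangle$ of a pair of sites, which parity imaging distinguishes. Any one-qubit unitary is a gate on that pair. A phase $-1$ on the pattern $(0,2)$ across two adjacent pairs is a controlled-$Z$ gate.

We first reduce the circuit to exponentials of commutators of the $B_k$, and then produce these exponentials with $J(t)$.

***Occupation-Sensitive Addressing***—Let $F_Q$ be the span of the Fock states with all $n_i\le Q$. A *Lie polynomial* is a finite linear combination of the $B_k$, the $B_k^\dagger$ and their nested commutators. Call an operator $X$ *available* on a subspace if some Lie polynomial $Y$, independent of $L$, satisfies $Y=X$ and $Y^\dagger=X^\dagger$ there. If $X$ and $X^\dagger$ also preserve the subspace, then on it

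$$e^{zX-\bar zX^\dagger}=e^{zY-\bar zY^\dagger}.$$

For $|z|\le\pi$ we call this unitary a *rotation*.

**Lemma 1 (ends).** *For $1\le i<P$, the operator $A_{ab}^{(i)}+A_{ab}^{(L-i)}$ is available on the subspace of $F_P$ in which bonds $i$ and $L-i$ each hold at most $P$ atoms.*

*Proof.* Put

$$V=\sum_kB_k=\sum_l\hat a_l^\dagger\hat a_{l+1},\qquad \mu_i=\sum_{l\le i}(n_l-n_{L+1-l}),\qquad v_i=[\mu_i,V].$$

Then $v_i$ is the part of $V$ on bonds $i$ and $L-i$. The canonical commutation relations give

$$\mu_0=0,\qquad\mu_1=[V,V^\dagger],\qquad \mu_{i+1}=2\mu_i-\mu_{i-1}-[v_i,v_i^\dagger].$$

On $F_P$ only finitely many channels contribute to a given nested commutator, so $V$ may be replaced by a finite sum. Hence $[\mu_i,B_k]=B_k^{(i)}+B_k^{(L-i)}$ is available on $F_P$. This operator and its adjoint preserve the stated subspace and act on two disjoint double wells. Equation (1) holds for them, and the Rabi filter finishes the proof. ∎

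Lemma 1 lets us build the pointer. For $i=1,\dots,P-1$ in turn, use $i$ rotations to send $|i,1\rangle\to|0,i+1\rangle$ on bond $i$. These rotations act only on a bond holding $i+1$ atoms. For $i=1$ the mirror bond also holds two atoms and becomes $|0,2\rangle$. For $i\ge2$ the mirror bond holds at most two atoms and is unaffected. Up to a sign, the result is

$$|0,\dots,0,P,1,\dots,1,0,2\rangle,\tag{3}$$

with $P$ atoms on site $P$. We read an occupation $P+x$ as a pointer sitting on top of the data value $x$.

For $2\le j\le L-2$, let $\mathcal P_j^d$ be the span of the Fock states with

$$P-d\le n_j+n_{j+1}\le P+2M+d,\qquad n_i\le M+d\quad(i\ne j,j+1).$$

One hop maps $\mathcal P_j^d$ into $\mathcal P_j^{d+1}$.

**Lemma 2 (pointer).** *If $P\le a+b\le P+2M$, then $A_{ab}$ is available on $\mathcal P_j^0$, through a Lie polynomial independent of $j$.*

*Proof.* Put $\kappa=9M+14$, and call a channel *steep* if $|k|\ge\kappa$.

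*Steep channels.* The operators $B_k$ and $B_k^\dagger$ act on bond $i$ only if $n_i-n_{i+1}=k\mp1$. For steep $k$, this difference has the sign of $k$ and magnitude at least $\kappa-1>M+2$. In $\mathcal P_j^2$, the fuller site of such a bond must be $j$ or $j+1$.

Two such bonds would force one of these sites to hold at least $\kappa-1$ atoms and the other at least $2(\kappa-1)$. This is impossible, because

$$3(\kappa-1)=27M+39>P+2M+2 .$$

Every Fock state of $\mathcal P_j^1$ is therefore either annihilated by $B_k$ and $B_k^\dagger$, or belongs to a closed two-level system. The Rabi filter applies on the span of these systems and the annihilated states. It makes $A_{ab}$ available on $\mathcal P_j^1$ for every steep transition, whatever the value of $a+b$. It also makes available

$$[A_{ab},A_{ab}^\dagger]=\Pi_{a+1,b-1}-\Pi_{a,b},\tag{4}$$

where $\Pi_{a,b}$ counts the bonds in state $|a,b\rangle$.

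*Other channels.* Let $0\le k<\kappa$ and put $c=a+1=(a+b+k+1)/2$. Then

$$12M+18\le c\le18M+25.$$

For $0\le x,t\le M+1$, the transition $(x+t,c-t)$ has channel $x-c+2t+1\le-\kappa$, so it is steep. Summing (4) over $t$ shows that

$$\Pi_{x+M+2,\,c-M-2}-\Pi_{x,c}$$

is available on $\mathcal P_j^1$.

The first term vanishes on that space. Both of its entries exceed $M+1$, so the pattern could only lie on bond $j$, but $x+c<P-1$. For the same reason the pattern $(x,c)$ cannot lie on bond $j$, and it can occur only on bond $j-1$. Thus $\Pi=\sum_{x=0}^{M+1}\Pi_{x,c}$ is available on $\mathcal P_j^1$, where it equals the projector onto $n_j=c$.

Consider a channel-$k$ hop between states of $\mathcal P_j^1$ that changes $\Pi$ from 0 to 1. It could lower $n_j$ from $c+1$ across bond $j-1$, but that hop has a negative channel. So it raises $n_j$ from $a$ across bond $j$, and it is the transition $(a,b)$. Conversely, $a$ and $b-1$ both exceed $M+1$, so this transition occurs on no other bond. Hence

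$$g_{ab}A_{ab}=\tfrac12\big([\Pi,[\Pi,B_k]]+[\Pi,B_k]\big)\quad\text{on }\mathcal P_j^0 .$$

The adjoint identity holds on $\mathcal P_j^0$ by the same classification of hops. Reflection of the chain exchanges $B_k$ with $B_{-k}^\dagger$, which covers $-\kappa<k<0$. ∎

We can now apply a gate and move the pointer in one step. Restrict $\mathcal P_j^0$ to $n_j>3M$, and take a transition of Lemma 2 with $a>3M$. Its initial and final patterns start with an entry above $M$, so they can lie only on bond $j$ or bond $j+1$. Bond $j+1$ holds at most $(P-M-1)+M<P$ atoms and is excluded. The transition therefore acts only on bond $j$, and it preserves the restricted space.

At fixed $s=n_j+n_{j+1}$, these transitions link the states $n_j=3M+1,\dots,s$ in a ladder. By the Givens and Euler decompositions, a bounded number of rotations produces any special unitary on this ladder, independently for each $s$. The mirror statement holds on the subspace $n_{j+1}>3M$.

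For a gate $u$ and all $x,y\le M$, perform

$$|P+x,\,y\rangle\;\longrightarrow\;\big|\tfrac P2+x,\,\tfrac P2+y\big\rangle\;\longrightarrow\;\sum_{x',y'}u_{x'y',xy}\,|x',\,P+y'\rangle.\tag{5}$$

The first arrow lies within $n_j>3M$ and the second within $n_{j+1}>3M$. Each is an isometry defined on a proper subspace of every ladder, so each extends to a special unitary. Thus (5) applies $u$ exactly, including all phases, and moves the pointer one site to the right. The mirror sequence moves it to the left.

One sweep of the pointer applies one layer, with identity gates on unused bonds. After the last layer we return the pointer to site $P$ and undo the preparation of (3).

This writes $\mathcal C|\mathrm{MI}\rangle$ exactly as the result of at most $C_MLD$ rotations. Each acts on an invariant subspace of $F_{P+2M}$, and the Lie polynomials come from a finite list that depends only on $M$.

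***Pulse Synthesis***—It remains to realize the rotations with a single nonnegative function. Generating commutators with oscillating controls is a classical idea [13], recently developed for Floquet simulation with independently driven terms [14]. We need an error bound that is linear in $L$ at every order, although the operators are unbounded. We obtain it from a commutator form of the remainder, as in Ref. [15], and a moment estimate of the kind used in Ref. [16].

**Lemma 3.** *Fix integers $Q,q,r\ge1$ and a bounded set of anti-Hermitian Lie polynomials $Y$ of degree less than $r$ in finitely many channels. There are constants $\tau,C,\nu_0$, independent of $L$, with the following property. For every such $Y$, every starting time and every integer $\nu\ge\nu_0$, some smooth pulse $0\le J\le J_{\max}$ of duration $\nu\tau$, vanishing near its endpoints, satisfies*

$$\|(\mathcal U-e^Y)\psi\|\le CL\nu^{-q}$$

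*for all unit vectors $\psi$ in any $Y$-invariant subspace of $F_Q$.*

*Proof.* Put $p=r(q+1)-1$. Choose $K\ge Q+p$ large enough to include the channels of $Y$. A product of at most $p$ hops acting on $F_Q$ involves only channels $|k|\le K$.

*Step 1: a formal control problem.* Treat $i(B_k+B_k^\dagger)$ and $B_k-B_k^\dagger$, for $|k|\le K$, as free symbols spanning a real vector space $\mathfrak v$. Set all commutators of degree above $p$ to zero. This defines a finite-dimensional nilpotent Lie group $G$, independent of $L$. Let $S[J]\in G$ be the endpoint of Eq. (2) solved in $G$.

We claim that there are a time $\tau$, smooth bumps $\varphi_l\ge0$ supported in $(0,\tau)$, and numbers $s_l^*>0$ such that the map

$$s\mapsto S\Big[\sum_ls_l\varphi_l\Big]\tag{6}$$

equals the identity at $s^*$ and has surjective derivative there.

First, nonnegative combinations of the vectors $w(t)$ fill $\mathfrak v$. Otherwise some nonzero linear functional would be nonnegative on every $w(t)$. Its value would be a nonnegative trigonometric polynomial of mean zero, hence identically zero. This is impossible because the $|\omega_k|$ are distinct and nonzero.

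Let $\Sigma$ be the set of finite products of kicks $e^{s\,w(t)}$ with $s>0$. By the Trotter formula, its closure contains $e^{\mathfrak v}$, which generates $G$. So $\Sigma$ is dense in $G$.

Krener's theorem [17] states that, for a bracket-generating family of vector fields, some composition of their flows with positive times has full rank as a function of those times. Some product of kicks therefore covers an open set $\mathcal O\subset G$ with full rank. Append an element $h\in\Sigma$ with $h^{-1}\in\mathcal O$. The resulting product attains the identity with full rank.

Since $w(t)$ is quasiperiodic, each of its values recurs approximately at arbitrarily late times. We may therefore put the kicks in chronological order and broaden them into narrow bumps. This changes the product map arbitrarily little in the $C^1$ norm near the point in question. The inverse function theorem then proves the claim.

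*Step 2: one short pulse.* Write $Y=\sum_{d<r}Y_d$ by degree. The element $\exp\big(\sum_d\lambda^{r-d}Y_d\big)$ depends smoothly on $\lambda$ and is the identity at $\lambda=0$. For small $\lambda$, a smooth local right inverse of (6) gives positive coefficients $s_l(\lambda)$ that produce this element.

Multiplying a control by $\lambda$ multiplies the degree-$d$ part of $\log S$ by $\lambda^d$. Hence $J_\lambda=\lambda\sum_ls_l(\lambda)\varphi_l$ satisfies

$$S[J_\lambda]=e^{\lambda^rY},\qquad 0\le J_\lambda\le C\lambda,\qquad|\partial_\lambda J_\lambda|\le C.\tag{7}$$

Changing the starting time only multiplies the $B_k$ by phases. We absorb these into $Y$, which stays in a bounded set, so the constants are uniform.

*Step 3: moments.* For a site $i$, let $\Lambda=1+\sum_l2^{-|l-i|}n_l$. On $F_Q$ we have $\Lambda\le1+3Q$.

A hop on bond $l$ has amplitude at most $n_l+n_{l+1}$. It changes $\Lambda$ by $\pm\gamma_l$, where $\gamma_l$ is the smaller of the two site weights, so it changes $\Lambda^m$ by at most $C_m\gamma_l\Lambda^{m-1}$. Also $\sum_l\gamma_l(n_l+n_{l+1})\le2\Lambda$. The Schur test gives

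$$|\langle[w(t),\Lambda^m]\rangle|\le C_m'\langle\Lambda^m\rangle .$$

By Grönwall's inequality, each moment of $\Lambda$ remains bounded, uniformly in $L$ and $i$, under forward or backward evolution from $F_Q$ with $\int J\,dt\le1$.

*Step 4: the true evolution.* Let $\mathcal U_\lambda=\mathcal U(\tau,0)$ be the propagator for $J_\lambda$. Then $\partial_\lambda\mathcal U_\lambda=\Gamma_\lambda\mathcal U_\lambda$, where

$$\Gamma_\lambda=\int_0^\tau\partial_\lambda J_\lambda(t)\;\mathcal U(\tau,t)\,w(t)\,\mathcal U(\tau,t)^{-1}\,dt .$$

Apply $p$ times the identity

$$\mathcal U(\tau,t)X\,\mathcal U(\tau,t)^{-1}=X+\int_t^\tau J_\lambda(t')\,\mathcal U(\tau,t')\,[w(t'),X]\,\mathcal U(\tau,t')^{-1}dt'.$$

The explicit terms are commutators of degree at most $p$. On $F_Q$ they coincide with the same expansion carried out in $G$. By (7), that expansion equals $(\partial_\lambda S)S^{-1}=r\lambda^{r-1}Y$.

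The remainder contains $p$ factors of $J_\lambda$ and a nested commutator of $p+1$ factors of $w$. This commutator is a sum of at most $C_pL$ terms, each acting on at most $p+2$ consecutive sites. Each term $X$ conserves the atom number on those sites. It therefore obeys $\|X\phi\|\le C_p\|\Lambda^{p+1}\phi\|$, with $\Lambda$ centered there. Step 3 now gives

$$\|(\Gamma_\lambda-r\lambda^{r-1}Y)\phi\|\le CL\lambda^p\|\phi\|\qquad(\phi\in F_Q).$$

The vector $e^{\lambda^rY}\psi$ stays in $F_Q$. Integrating the $\lambda$-derivative of $\mathcal U_\lambda^{-1}e^{\lambda^rY}\psi$ yields

$$\|(\mathcal U_\lambda-e^{\lambda^rY})\psi\|\le CL\lambda^{p+1}.$$

Finally, take $\lambda=\nu^{-1/r}$ and concatenate $\nu$ such pulses. The errors add to at most $CL\nu^{1-(p+1)/r}=CL\nu^{-q}$. For large $\nu$, (7) also ensures $J\le J_{\max}$. ∎

*Proof of Theorem 1.* Apply Lemma 3 to each of the $O(LD)$ rotations, with $Q=P+2M$ and $q\ge2/\epsilon$. Each ideal intermediate state lies in the required invariant subspace, so by unitarity the errors add to at most $CL^2D\nu^{-q}$. This is at most $\eta$ for some $\nu=O\big((L^2D/\eta)^{1/q}\big)$. The total duration is $O(LD\,\nu)$, as claimed. ∎

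***Antiferromagnetic Order at Near-Optimal Speed***—For even $L$, the fully ordered state targeted by the sweep is $|\mathrm{AF}\rangle=|2,0,2,0,\dots,2,0\rangle$.

**Theorem 2.** *Let $L$ be even and sufficiently large.*

*(i) For every $\epsilon>0$, some admissible pulse of duration at most $C_\epsilon L(L/\eta)^\epsilon$ takes $|\mathrm{MI}\rangle$ to $|\mathrm{AF}\rangle$, up to a phase, with norm error at most $\eta$.*

*(ii) Every pulse that reaches $|\langle\mathrm{AF}|\mathcal U|\mathrm{MI}\rangle|^2\ge3/4$ has $\int J\,dt\ge c_0L$, where $c_0>0$ is an absolute constant. In particular, $T\ge c_0L/J_{\max}$.*

*Proof of (i).* Take $M=2$ and one layer of gates sending $|1,1\rangle\to|2,0\rangle$ on the odd central bonds. Then use Lemma 1 to apply the same transition on bonds $i$ and $L-i$ for $i=1,3,\dots,P-1$. This is a sequence of $O(L)$ rotations, and Lemma 3 applies as before.

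*Proof of (ii).* We adapt the operator-growth method of Yin and Lucas [18] and work in the laboratory frame.

Let $O_x$ project onto $n_x=2$, and take $x$ odd with $|x-L/2|\le1$. The assumed fidelity implies $\langle O_x\rangle-\langle O_{x+1}\rangle\ge1/2$ at time $T$. By translation, $\langle O_x\rangle$ with the last bond removed equals $\langle O_{x+1}\rangle$ with the first bond removed. It therefore suffices to show that, when $\Theta=\int J\,dt\le c_0L$, removing an end bond changes either expectation by $o(1)$.

Let $\rho$ be the product state with single-site weights $2^{-n-1}$. It commutes with $H(t)$, and for any operator $X$,

$$|\langle\mathrm{MI}|X|\mathrm{MI}\rangle|\le2^L\|X\sqrt\rho\|_{\rm HS}.\tag{8}$$

Let $O(t)$ be the observable evolved backward from $T$ to $t$. The Hilbert–Schmidt vector $\Phi(t)=O(t)\sqrt\rho$ obeys $\partial_t\Phi=-i[H,\Phi]$. All its number moments are finite, since $\rho$ has geometric tails and atom number is conserved.

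On each site, define $\tilde a\Phi=\Phi\hat a^\dagger$ and $\tilde n=\tilde a^\dagger\tilde a$, and set

$$\alpha=\sqrt2\,\hat a-\tilde a^\dagger,\qquad\beta=\sqrt2\,\tilde a-\hat a^\dagger .$$

These are independent boson modes whose vacuum $\Omega$ is the single-site $\sqrt\rho$. Direct substitution shows that the hopping part of $[H,\cdot\,]$ is

$$-J\sum_y\big(\alpha_y^\dagger\alpha_{y+1}-\beta_y^\dagger\beta_{y+1}+\text{h.c.}\big).$$

Put $h=n+\tilde n+1$, $\chi=1-|\Omega\rangle\langle\Omega|$ and $R=\chi h\chi$. The on-site part of $[H,\cdot\,]$ commutes with $h$ and annihilates $\Omega$, so it commutes with $R$. We also have

$$\|\alpha\phi\|^2+\|[R,\alpha]\phi\|^2\le C\langle\phi|R|\phi\rangle,\tag{9}$$

and the same bound for $\beta$. To see this, note that $\alpha$ and $[R,\alpha]$ both annihilate $\Omega$, so $\phi$ may be replaced by $\chi\phi$. The operators $\alpha$ and $[h,\alpha]$ are linear in $\hat a$ and $\tilde a^\dagger$, so they are bounded relative to $h^{1/2}$. The operator $R-h$ has finite rank and is built from $\Omega$ and $h\Omega$, so $[R-h,\alpha]$ is bounded.

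Let $f_y=\langle\Phi|R_y|\Phi\rangle$. Equation (9) and the Cauchy–Schwarz inequality give

$$|\partial_tf_y|\le CJ\,(f_{y-1}+f_y+f_{y+1}).$$

At $t=T$, $f_y$ is bounded on the observed site and zero elsewhere. At distance $d$ from that site, iteration gives

$$f_y\le C\sum_{m\ge d}\frac{(3C\Theta)^m}{m!}.$$

The sites of the end bonds have $d\ge L/3$. For small enough $c_0$, we get $f_y\le C\,8^{-L}$ there. The same bound holds for the vector $\Phi'$ evolved with an end bond removed.

The two generators differ only by the $\alpha$ and $\beta$ hopping on that bond. By (9), $|\partial_t\langle\Phi|\Phi'\rangle|\le CJ\,8^{-L}$, and hence $\|\Phi(0)-\Phi'(0)\|^2\le C\Theta\,8^{-L}$. By (8), the expectation changes by at most $C\sqrt L\,2^{-L/2}$, which tends to zero. ∎

Both theorems concern the single-band, lossless model with uniform, constant $U$ and $E$. They are statements about scaling. The pointer contains 84 atoms even for $M=2$, the bumps in Lemma 3 come from an existence argument, and we have not estimated the constants.

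A much smaller pointer can write the antiferromagnet if multiorbital shifts give each transition with $k\ne0$ its own frequency. Within the rotating-wave approximation, consider three sites lying between $\dots,2,0$ and $1,1,\dots$, and apply the seven $\pi$ pulses

$$511\to421\to331\to322\to313\to304\to214\to205 .$$

In each step, the two patterns of the driven transition occur on exactly one bond, both before and after the pulse. None of them is a background pattern $(1,1)$, $(2,0)$ or $(0,2)$, and no step has $k=0$. Each cycle therefore advances an existing five-atom site by two lattice spacings and leaves one doublon-hole pair behind. The second and third pulses drive the transitions $(3,3)$ and $(2,2)$. Their shifts from the $(1,1)$ line, $-46(5)$ Hz and $-26(5)$ Hz, were measured in Ref. [2].

In summary, uniform photon-assisted tunneling alone makes a tilted Mott insulator a programmable quantum computer, with a run time nearly linear in the number of sites times the circuit depth. It converts the paramagnet into the antiferromagnet with vanishing many-body error, in a time whose exponent cannot be improved. Whether the factor $L^\epsilon$ can be removed, and whether a few-atom pointer can be made robust against disorder and loss, remain open.
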